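# Integral formulas for Dunkl connections of complex reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct integral formulas for the flat sections of Dunkl connections for a class of complex reflection groups containing $G_{24},G_{27},G_{29},G_{31},G_{33},G_{34}$. We deduce Simpson's motivicity conjecture for all Hecke algebra local systems of these groups, and the geometric origin of their generalized Krammer representations.

## 1. Introduction

Let $W\subset GL(\mathfrak h)$ be a finite complex reflection group all of whose reflections have order 2. Write $r_H$ for the reflection in a hyperplane $H=\ker\alpha_H$. A representation of $W$ and a number $k\in\mathbb C$ define the Dunkl connection
$$\nabla_k=d+k\sum_H(1-r_H)\,d\log\alpha_H \tag{1.1}$$
on the complement $\mathfrak h_{\rm reg}$ of the hyperplanes. It is flat and $W$-equivariant, and its monodromy is a module over the Hecke algebra of $W$.

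Like the Knizhnik–Zamolodchikov (KZ) connection, (1.1) is a periodic pencil [EV1]. For rational $k$ the simple factors of its monodromy are rigid, so Simpson's conjecture [Si] predicts that they come from algebraic geometry. For KZ and Casimir connections this follows from the hypergeometric integrals of [SV, FMTV], which were extended to the Deligne category of $GL_t$ in [EMVZ]. Both [EMVZ] and [EV2, §3.7] point to the Dunkl connections of exceptional groups as examples for which no such construction is available.

Integral formulas exist in type $A$ [OO], for dihedral groups [DL], and for the reflection representation of a Weyl group [Gi]. The general motivicity theorems of Katz [Ka] and Færgeman [Fa] concern local systems on curves, and apply here in rank two.

We give one integral formula (Theorem 3.1) for all groups whose parabolic subgroups of rank two are real, and also for $G_{31}$. It implies that (1.1) is of geometric origin for every representation and every rational $k$ (Theorem 6.1). The non-real groups $G_{24},G_{27},G_{29},G_{31},G_{33},G_{34}$ have a single class of reflections, so this settles the conjecture for all their Hecke algebra local systems. The same holds for $H_3,H_4,E_6,E_7,E_8$, which enter as special cases. We also prove geometric origin for Marin's two-parameter Krammer connections (Theorem 6.3), which in type $A$ are among the orthogonal KZ connections of [EMVZ].

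Our method does not reach $G_{25},G_{26},G_{32}$, which contain reflections of order 3, or $F_4$ with unequal parameters. The conjecture for general periodic pencils also remains open.

The integrals run over polynomial paths in an orbit space, together with points on the corresponding cameral curves. This space is modelled on spectral covers [Do] and separation of variables [Sk]. A non-real group has no invariant Laplacian, so there is no global second order equation to check. Instead we identify a formal expansion of the integral by its behaviour on divisors, following the characterization of Baker–Akhiezer functions in [CV, BC]. The main step is to exclude certain spurious poles. This is a local problem in rank two, where a Laplacian does exist.

Section 2 fixes notation and lists the standard facts we use. Section 3 gives the integral formula and reduces it to an identity of formal series. That identity is proved in Sections 4 and 5. Section 6 treats geometric origin.

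## 2. Preliminaries

### 2.1. Doubles of reflection groups

Let $n$ be the number of reflecting hyperplanes of $W$ and put $\Delta=\prod_H\alpha_H$. Coroots are normalized by $r_Hx=x-\alpha_H(x)\alpha_H^\vee$.

Call $W$ *locally real* if all its parabolic subgroups of rank two are real reflection groups. Coxeter groups, the groups $G(m,m,r)$, and $G_{24},G_{27},G_{29},G_{33},G_{34}$ are locally real [OT, Appendix C].

A *double* of $W$ is a locally real group $\widetilde W$ acting on $\widetilde{\mathfrak h}=\mathfrak h\oplus\mathfrak h^-$ and normalized by the involution $\iota=(1,-1)$, with the following properties.

1. Its hyperplanes are $2n$ distinct hyperplanes $\ker\alpha_j$ and $\iota\ker\alpha_j$, $1\le j\le n$.
2. The intersections $\mathfrak h\cap\ker\alpha_j$ are the $n$ hyperplanes of $W$.
3. The reflections in $\ker\alpha_j$ and $\iota\ker\alpha_j$ commute, and their product acts on $\mathfrak h$ as the corresponding reflection of $W$.

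The coroot of the latter reflection is $\alpha_j^\vee+\iota\alpha_j^\vee$. We extend $\lambda\in\mathfrak h^*$ by zero on $\mathfrak h^-$. Thus $\lambda$ is regular exactly when all $\langle\lambda,\alpha_j^\vee\rangle$ are nonzero.

**Lemma 2.1.** *Every locally real group has a double, and so does $G_{31}$.*

*Proof.* In the first case take $W\times W$, with $\iota$ exchanging the factors.

For $G_{31}$ take $W(E_8)$ and a regular element $w$ of order 4, so that $w^2=-1$. Put $\iota=-\mathrm iw$. The centralizer of $w$ acts on $\mathfrak h=\ker(w-\mathrm i)$ as $G_{31}$, which has 60 reflections [Sp]. For a root $\beta$, the roots $\beta$ and $w\beta$ are orthogonal, and the product of their reflections centralizes $w$ and acts on $\mathfrak h$ as a reflection. A root proportional to $\beta$ on $\mathfrak h$ lies in the real span of $\beta$ and $w\beta$, so it is $\pm\beta$ or $\pm w\beta$. The 120 hyperplanes therefore give 60 distinct reflections. $\square$

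### 2.2. Dunkl operators

The operators
$$T_\xi=\partial_\xi+k\sum_H\frac{\alpha_H(\xi)}{\alpha_H}(1-r_H),\qquad \xi\in\mathfrak h,$$
commute [DO]. For $I\in\mathbb C[\mathfrak h^*]^W$, the operator $I(T)$ acts on invariant functions as a differential operator $L_I$. It equals $I(\partial)$ plus lower order terms whose coefficients have negative degree. We study the system
$$L_I\psi=I(\lambda)\psi\qquad\text{for all }I. \tag{2.1}$$
Let $J_\lambda$ be the corresponding left ideal in the ring $\mathcal D$ of differential operators with rational coefficients. If $q_1,\dots,q_{|W|}$ is a homogeneous basis of $\mathbb C[\mathfrak h^*]$ over the invariants, then the $q_i(\partial)$ span $\mathcal D/J_\lambda$.

Let $\hat\lambda(x)$ act on the basis vector $w$ of $\mathbb CW$ by $\langle w\lambda,x\rangle$, and put $\nabla_{k,\lambda}=\nabla_k-d\hat\lambda$. For regular $\lambda$, the map $F\mapsto\sum_wF_w$ identifies flat sections of $\nabla_{k,\lambda}$ with solutions of (2.1), as in [Op]. Indeed, flat sections have the form $F_w(x)=E(w^{-1}x)$ with $T_\xi E=\langle\lambda,\xi\rangle E$. One recovers $E$ from its symmetrization by applying $q(T)$, where $q(\lambda)=1$ and $q(w\lambda)=0$ for $w\ne1$.

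### 2.3. Gauss–Manin connections

An irreducible local system is *geometric* if, on a dense open set, it is a summand of the cohomology of a smooth projective family. A local system is *of geometric origin* if all its composition factors are geometric. We use three standard facts.

**(G1)** Let $U\to X$ be smooth and affine of relative dimension $d$. Let $c$ be a regular function on $U$ and let $t_j$ be units. Over a dense open subset of $X$, the top cohomology $\mathcal G$ of the relative de Rham complex twisted by $e^c\prod t_j^{-k_j}$ is a vector bundle with connection, compatible with base change. Integration identifies flat sections of $\mathcal G^*$ with locally constant families of rapid decay cycles. These are the classes in the twisted homology $H_d(U_x,\{\operatorname{Re}c\ll0\})$. See [Sa, Hi, HR].

**(G2)** The homology of an algebraic family of pairs, with coefficients in a rank one local system of finite order, is of geometric origin. If a local system on an open subset of $X\times\mathbb P^1$ is of geometric origin, so are its nearby cycles along $X\times\{\tau_0\}$. These statements follow from resolution of singularities, semistable reduction and the weight spectral sequences [St].

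In particular, *if all $k_j$ are rational, the monodromy of $\mathcal G$ is of geometric origin*: it is dual to the nearby cycles of $H_d(U_x,c^{-1}(\tau))$ at $\tau=\infty$.

**(G3)** Suppose that representations $\rho_i$ converge to $\rho$, and that all their composition factors occur in one fixed finite-dimensional representation. Then so do those of $\rho$, because the $\rho_i$ have only finitely many characters.

### 2.4. Formal Laplace integrals

Consider a family of germs with fibre coordinates $\varepsilon_1,\dots,\varepsilon_n$, and a function
$$c=c_0-\sum_j\ell_j\varepsilon_j+r,\qquad r=O(\varepsilon^2),$$
where $c_0$ and $\ell_j\ne0$ are functions on the base. Suppose $c$ depends linearly on a parameter $\lambda$. To define $\int^\flat e^cG\,d\varepsilon$, expand $Ge^r$ in powers of $\varepsilon$, replace $\varepsilon^\gamma$ by $\prod_j\gamma_j!\,\ell_j^{-\gamma_j-1}$, and multiply by $e^{c_0}$.

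The result is $e^{c_0}$ times a series of terms of degrees $-n,-n-1,\dots$ in $\lambda$. It is the asymptotic expansion of an integral over a small corner bounded by the divisors $\varepsilon_j=0$, so it depends only on these ordered divisors.

The same rule integrates any holomorphic form along the fibres. We have *Stokes' formula*: up to sign, $\int^\flat$ commutes with $d$ on forms whose pull-backs to all the divisors vanish.

## 3. Integral formulas

### 3.1. The integrand

From now on $W$ has a fixed double. Choose basic invariants $p_i$ of $\widetilde W$, of degrees $d_i$, with $p_i\circ\iota=\chi_ip_i$ and $\chi_i=\pm1$. Fix a generic $\mu\in\mathfrak h^-$ and put
$$F_i(s,u)=p_i(u+s\mu)-p_i(\mu)s^{d_i},\qquad u\in\widetilde{\mathfrak h}.$$
For $x\in\mathfrak h$, let $B_x$ be the affine space of tuples of polynomials $f=(f_i(s))$ with
$$\deg f_i<d_i,\qquad f_i(-s)=\chi_if_i(s),\qquad f(0)=F(0,x).$$
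Since $\mu$ is regular, there is a unique $y=y(f)$ such that $F_i(s,y)$ and $f_i(s)$ have the same coefficient of $s^{d_i-1}$ for every $i$. By symmetry, $y\in\mathfrak h$. Define
$$Y_x=\Big\{\big(f,(t_j,u_j)_{j=1}^n\big)\in B_x\times(\mathbb C^\times\times\widetilde{\mathfrak h})^n:\ F(t_j,u_j)=f(t_j)\Big\},$$
$$\omega=\bigwedge_{j=1}^nd\alpha_j(u_j)\wedge\frac{dt_j}{t_j}.$$
Let $Y\to\mathfrak h_{\rm reg}$ be the resulting family.

**Theorem 3.1.** *Let $k\in\mathbb C$ and let $\lambda\in\mathfrak h^*$ be very general. There is an affine open set $U\subset Y$, smooth of relative dimension $2n$ over a dense open subset of $\mathfrak h_{\rm reg}$, such that every local solution of (2.1) at a generic point has the form*
$$\psi(x)=\int_{\Gamma(x)}e^{\langle\lambda,y\rangle}\,(t_1\cdots t_n)^{-k}\,\omega \tag{3.1}$$
*for a locally constant family of rapid decay cycles $\Gamma(x)$ in $U_x$. Moreover, $\mathcal D/J_\lambda$ is a quotient of the submodule generated by $\omega$ in the Gauss–Manin connection $\mathcal G$ of this integrand.*

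By §2.2, the flat sections of $\nabla_{k,\lambda}$ are obtained by differentiating (3.1). We do not claim that every cycle gives a solution.

**Example.** For $W=\mathbb Z/2$ and $\mu=1$, the curve is $v^2=x^2+2ys+s^2$. Integration over $t_1$ gives the Legendre function $x^{-k}P_{-k}(y/x)$, up to a constant. Its Laplace transform over $[x,\infty)$ is a multiple of the Bessel function $x^{1/2-k}K_{k-1/2}(-\lambda x)$.

### 3.2. A formal solution

For generic $x$, the line $x+s\mu$ meets the hyperplanes of $\widetilde W$ at the $2n$ distinct nonzero points $\pm s_j$, where $s_j=-\alpha_j(x)/\alpha_j(\mu)$. We call these points *nodes*, and we call $F(\cdot,x)\in B_x$ the *split point*. Surround the nodes by small discs $\pm D_j$, and write $\oint_j$ for $(2\pi\mathrm i)^{-1}\oint_{\partial D_j}$.

For $f\in B_x$ near the split point, the equation $F(s,u)=f(s)$ has a unique holomorphic solution $u(s)$ close to $x$ outside the discs, including at $\infty$. It satisfies
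$$u(-s)=\iota u(s),\qquad u(0)=x,\qquad u(\infty)=y.$$

Put $v=u+s\mu$. Near the $j$-th node the quotient map is locally equivalent to $v\mapsto(v^\perp,\alpha_j(v)^2)$, where $v^\perp=v-\frac12\alpha_j(v)\alpha_j^\vee$. Hence $v^\perp$ is holomorphic in $D_j$, and Weierstrass preparation gives
$$\alpha_j(v)=h_j(s)\sqrt{q_j(s)},\qquad q_j=(s-m_j)^2-\varepsilon_j, \tag{3.2}$$
with $h_j$ holomorphic and nonvanishing in $D_j$. Expanding the square root shows that the period
$$a_j=\oint_js^{-k-1}\alpha_j(u)\,ds$$
is $\varepsilon_j$ times a unit.

At the split point, a variation of $f$ gives a rational function $\delta u$, bounded at $\infty$, with simple poles along the coroots at the nodes. Since $\sum d_i=2n+\dim\widetilde{\mathfrak h}$, every such function occurs if we ignore the conditions of symmetry and at $0$. So the tangent space to $B_x$ consists of the functions
$$\delta u=\delta y+\sum_jc_j\Big(\frac{\alpha_j^\vee}{s-s_j}-\frac{\iota\alpha_j^\vee}{s+s_j}\Big),\qquad \delta y=\sum_j\frac{c_j}{s_j}(\alpha_j^\vee+\iota\alpha_j^\vee). \tag{3.3}$$
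We have $\delta a_j=2c_js_j^{-k-1}$. Thus the $a_j$ are coordinates on $B_x$, and for regular $\lambda$ we may define
$$\Psi(x)=\int^\flat e^{\langle\lambda,y\rangle}\,da_1\wedge\dots\wedge da_n .$$

**Lemma 3.2.** *We have*
$$\Psi=(s_1\cdots s_n)^{-k}e^{\langle\lambda,x\rangle}\sum_{p\ge0}g_p .$$
*Here $g_p$ is polynomial in $k$, rational of degree $-p$ in $x$, and rational of degree $-n-p$ in $\lambda$. The term $g_0$ is a nonzero constant multiple of $\prod_j\langle\lambda,\alpha_j^\vee\rangle^{-1}$. The poles of $g_p$ lie on the divisors $\langle\lambda,\alpha_j^\vee\rangle=0$, $s_j=0$ and $s_i=\pm s_j$.*

*Proof.* The Taylor coefficients of $s_j^ka_j$ at the split point are residues at $s_j$ of $(s/s_j)^{-k}$ times rational functions of $(s,x)$. They are therefore polynomial in $k$ and rational in $x$. The linear terms are given by (3.3) and do not involve $k$. This proves everything except the degree in $x$. That follows by rescaling $x,s,u$ simultaneously, which gives $\Psi(zx,\lambda/z)=z^{n(1-k)}\Psi(x,\lambda)$. $\square$

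**Theorem 3.3.** *The series $\Psi$ satisfies (2.1).*

This is proved in Sections 4 and 5.

*Proof of Theorem 3.1.* The variety $Y_x$ depends only on the orbit $Wx$. For each $w\in W$ it contains the point with $f=F(\cdot,wx)$ and $(t_j,u_j)=(s_j(wx),wx)$. Near this point the equations (3.2) can be solved for the $\varepsilon_j$. So $Y$ is smooth over the base there, of relative dimension $2n$. Choose $U$ to contain these $|W|$ points for generic $x$.

Take a form on $U$ and multiply it by $e^{\langle\lambda,y\rangle}\prod t_j^{-k}$. Integrate it over the circles $t_j\in\partial D_j$, $u_j=u(t_j)$, near the point indexed by $w$, and then apply $\int^\flat$. On the divisor $\varepsilon_j=0$ the function $u$ extends holomorphically to $D_j$, so the first integration gives a form whose pull-back to that divisor vanishes. By Stokes' formula we obtain a $\mathcal D$-linear map from $\mathcal G$ to formal series. It sends $\omega$ to $\pm(2\pi\mathrm i)^n\Psi(wx)$.

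All the data are defined over a countable field $K\ni k$. Regard $\lambda$ as a variable and work over $K(x,\lambda)$. An operator annihilating the class of $\omega$ annihilates every $\Psi(wx)$. By Theorem 3.3 these series are annihilated by $J_\lambda$. The matrix $q_i(\partial)\Psi(wx)/\Psi(wx)$ has leading terms $q_i(w^{-1}\lambda)$, whose determinant is nonzero. Hence their common annihilator is exactly $J_\lambda$.

Thus $\mathcal D/J_\lambda$ is a quotient of $\mathcal D\omega\subset\mathcal G$. This remains true when $\lambda$ is specialized to a vector with coordinates algebraically independent over $K$. A solution of (2.1) is then a flat functional on $\mathcal D\omega$. It extends locally to $\mathcal G$, and (G1) represents it by a cycle. $\square$

## 4. Colliding nodes

We show that the poles $s_i=\pm s_j$ allowed by Lemma 3.2 do not occur.

### 4.1. The local model

Let $W'$ be a real reflection group acting on a complex space $V$ without fixed vectors, and let $(\,,)$ be an invariant form. Until §4.4, the symbols $p=(p_i)$, $d_i$ and $\alpha_1,\dots,\alpha_n$ denote its basic invariants, degrees and positive roots.

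Fix a regular $\mu'\in V$ and a closed disc $D\not\ni0$ with centre $s_0$. Consider tuples $\varphi$ of power series in $s-s_0$ that converge absolutely on $D$. Let $\mathcal P$ be a small neighbourhood of $\varphi_0=p((s-s_0)\mu')$ in this Banach space.

For $\varphi\in\mathcal P$, the equation $p(u)=\varphi$ has a unique solution on $\partial D$ close to $(s-s_0)\mu'$. Write $u=v+\pi$, where $v$ is holomorphic inside $D$, and $\pi$ is holomorphic outside $D$ and vanishes at $\infty$. Tangent vectors to $\mathcal P$ give the functions $\delta u=(\partial p/\partial u)^{-1}\delta\varphi$, which we call *admissible*.

At $\varphi_0$, the matrix $(\partial p/\partial u)^{-1}$ is a constant invertible matrix times $\operatorname{diag}((s-s_0)^{1-d_i})$. So the variations $\delta\pi$ fill an $n$-dimensional space containing $V/(s-s_0)$. For a $V$-valued polynomial $\eta$ put
$$c_\eta=\frac1{2\pi\mathrm i}\oint_{\partial D}(\eta,\pi)\frac{ds}s .$$
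We can choose $n$ of these functions, $b=(b_1,\dots,b_n)$, so that $(v,b)$ are coordinates on $\mathcal P$.

The locus $b=0$ consists of the split paths $\varphi=p(v)$. Their nodes $s_j$ are the zeros of $\alpha_j(v(s))$. Near a split path with distinct nodes we have discs $D_j$, polynomials $q_j$ and divisors $\varepsilon_j=0$, as in (3.2). There $Q$ is admissible exactly when $Q^\perp$ and $\sqrt{q_j}\,\alpha_j(Q)$ extend holomorphically to each $D_j$.

**Proposition 4.1.** *Let $v=\mathbf v(z,b)$ be a holomorphic family in $\mathcal P$, equal to $\varphi_0$ at $(0,0)$. Suppose $\mathbf v(z,0)$ has degree one in $s$ and has distinct nodes for generic $z$. Let admissible functions $Q_1,\dots,Q_n$ and a scalar $c$ depend holomorphically on $(z,b)$. Suppose $d_bc(0,0)$ is nonzero on each vector with $\delta\pi=\alpha_j^\vee/(s-s_0)$. Then all terms of the series in $\Lambda^{-1}$*
$$\int^\flat e^{\Lambda c}\,\det\Big(\oint_j\alpha_j(Q_l)\,ds\Big)\,db \tag{4.1}$$
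*are holomorphic at $z=0$.*

### 4.2. Two identities for periods

Fix $\varphi$ near a split path with distinct nodes. We may assume that each $q_j$ has distinct roots, since the identities below extend by continuity. Put $q=\prod q_j$ and let $\Omega$ be the complement of the discs $D_j$ in $\mathbb P^1$. Let $\kappa\notin\mathbb Z$, and let $\zeta\in\mathbb C$ lie outside $D$. The *periods* of a function $Q$ are the numbers $\oint_j\alpha_j(Q)\,ds$.

The first lemma is a twisted Riemann bilinear relation; compare [CM].

**Lemma 4.2.** *Let $Q,Q'$ be admissible and meromorphic on $\Omega$, with poles only at $\zeta$ and $\infty$. Suppose that $(s-\zeta)^{\kappa-1}Q$ and $(s-\zeta)^{-\kappa-1}Q'$ have zero periods. Let $G$ denote the Laurent series solutions of $((s-\zeta)\partial_s+\kappa)G=Q$ at $\zeta$ and $\infty$. Then*
$$(\operatorname{Res}_\zeta+\operatorname{Res}_\infty)\,(G,Q')\,\frac{ds}{s-\zeta}=0 .$$

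*Proof.* The function $(s-\zeta)^\kappa G$ is a primitive of $(s-\zeta)^{\kappa-1}Q$. As the periods vanish, the germ of $G$ at $\zeta$ continues to a single-valued function on $\Omega$. Since $\kappa\notin\mathbb Z$, it agrees with the Laurent solution at $\infty$.

Near $\partial D_j$, the perpendicular component of this primitive extends holomorphically to $D_j$. Its $\alpha_j$-component is a constant plus $g\sqrt{q_j}$, with $g$ holomorphic in $D_j$. To see this, integrate from a root of $q_j$ on the double cover of $D_j$; the result is single-valued and odd.

Now pair the primitive with $(s-\zeta)^{-\kappa-1}Q'$. The constant contributes a period, which is zero, and the remaining terms are holomorphic in $D_j$. So each contour integral vanishes, and the residue theorem applies. $\square$

The admissible functions that are holomorphic on $\Omega$ are the sections of a vector bundle of degree $n$ on $\mathbb P^1$. At a split path this bundle contains the trivial bundle with fibre $V$. Hence nearby its splitting indices $e_i$ are nonnegative, and $\sum e_i=n$.

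Choose a splitting frame $\Xi(s)$, whose $i$-th column has order $s^{-e_i}$ at $\infty$. Then $\det\Xi$ is a constant multiple of $q^{-1/2}$. The sections are $\Xi\phi$ with $\phi$ polynomial and $\deg\phi_i\le e_i$. Those vanishing at $\infty$ correspond to the $n$-dimensional space $S=\{\deg\phi_i<e_i\}$. For a basis $\phi^l$ of $S$ put
$$A(\kappa,\zeta)=\det\Big(\oint_j(s-\zeta)^\kappa\alpha_j(\Xi\phi^l)\,ds\Big).$$
The next identity is in the spirit of the determinant formulas of [Va].

**Lemma 4.3.** $A(\kappa,\zeta)=q(\zeta)^{\kappa+1/2}A(-\kappa-1,\zeta)$, *with all powers defined by one branch of $\log(s-\zeta)$ on $D$.*

*Proof.* Near a split path $A(0,\zeta)$ is a nonzero constant. The ratio of the two sides therefore tends to 1 as $\zeta\to\infty$, and it suffices to compare logarithmic derivatives.

Let $E(s)$ be the matrix with columns in $S$ for which the columns of
$$N(s)=\Xi(s)\Big(\frac1{s-\zeta}-E(s)\Big)\Xi(\zeta)^{-1},$$
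multiplied by $(s-\zeta)^\kappa$, have zero periods. For $\phi\in S$, the function $\phi/(s-\zeta)$ then has the same twisted periods as
$$\frac{\phi(s)-\phi(\zeta)}{s-\zeta}+E(s)\phi(\zeta)\in S .$$
The first summand defines a nilpotent operator on $S$. Hence $\partial_\zeta\log A(\kappa,\zeta)=-\kappa\operatorname{tr}E(\zeta)$. Writing $N=(s-\zeta)^{-1}+\gamma+O(s-\zeta)$, we find
$$\operatorname{tr}E(\zeta)=-\tfrac12\partial_\zeta\log q(\zeta)-\operatorname{tr}\gamma .$$

Define $N',\gamma'$ in the same way for $-\kappa-1$. Apply Lemma 4.2, with $\kappa+1$ in place of $\kappa$, to the columns of $N$ and $(s-\zeta)N'$. There is no residue at $\infty$, and the residue at $\zeta$ gives $\gamma'/\kappa+\gamma^T/(\kappa+1)=0$. Therefore
$$\partial_\zeta\log\frac{A(\kappa,\zeta)}{A(-\kappa-1,\zeta)}=(\kappa+\tfrac12)\partial_\zeta\log q(\zeta)+\kappa\operatorname{tr}\gamma+(\kappa+1)\operatorname{tr}\gamma',$$
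and the last two terms cancel. $\square$

### 4.3. A transport equation

Take $M\ge1$ at least as large as the degrees of the polynomials defining $b$. Let $\mathcal P_M\subset\mathcal P$ be the submanifold where $v$ is a polynomial of degree at most $M$. Its dimension is $n+R$, where $R=(M+1)\dim V$. Put
$$a_j^\pm=\oint_js^{\pm\kappa-1}\alpha_j(u)\,ds,\qquad da^\pm=da_1^\pm\wedge\dots\wedge da_n^\pm .$$
Each $a_j^\pm$ is $\varepsilon_j$ times a unit.

Let $\beta$ be a holomorphic $R$-form on $\mathcal P_M$ and let $\deg\eta\le M$. Integration along the fibres of $v$ defines
$$Z[\beta]\,dv=\int^\flat e^{c_\eta}\,da^+\wedge\beta,\qquad Z[\beta]=\sum_{p\ge0}Z_p[\beta](v,\eta),$$
where $Z_p$ has degree $-n-p$ in $\eta$. This makes sense when the nodes are distinct and all $(\eta(s_j),\alpha_j^\vee)$ are nonzero.

**Lemma 4.4.** *The functions $Z_p[\beta]$ have no poles along the divisors $s_i=s_j$.*

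*Proof.* The Taylor coefficients of $a_j^+$ in $b$ are residues at $s_j$ of functions whose denominators are powers of the $\alpha_i(v(s))$. Hence $Z_p[\beta]$ is meromorphic along $s_i=s_j$, with pole order bounded independently of $\beta$.

Expand $u=\sum_{m\le M}u_ms^m$ at $\infty$. Let $\mathsf E$ be the vector space of dimension $2R$ with coordinates $u(0)$ and $u_m$, $|m|\le M$. The functions $v,b,c_\eta$ are linear on $\mathsf E$. Thus $\mathcal P_M$ embeds in $\mathsf E$, and forms on $\mathcal P_M$ extend to $\mathsf E$.

By Lemma 4.2 with $\zeta=0$, the $R$-dimensional spaces $\bigcap_j\ker da_j^+$ and $\bigcap_j\ker da_j^-$ are orthogonal for the nondegenerate bilinear form
$$\mathsf K(Q,Q')=\frac{(Q(0),Q'(0))}\kappa-\sum_{|m|\le M}\frac{(Q_m,Q'_{-m})}{\kappa+m}.$$
Let $*\beta$ be the contraction of a constant volume form on $\mathsf E$ with the polyvector $\mathsf K^{-1}\beta$. An $R$-form $\beta$ vanishes on the first space exactly when $*\beta$ vanishes on the second. Consequently
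$$da^+\wedge\beta=\rho\;da^-\wedge*\beta\quad\text{on }\mathcal P_M, \tag{4.2}$$
with a function $\rho$ independent of $\beta$.

To compute $\rho$, take $\beta=du(0)\wedge du_1\wedge\dots\wedge du_M$. Then $*\beta$ is a constant multiple of $du_0\wedge\dots\wedge du_M$. The tangent vectors killed by $du_1,\dots,du_M$ are the sections $\Xi\phi$. Splitting off the constant terms, respectively the top coefficients, of $\phi$ gives
$$da^+\wedge du(0)=\pm A(\kappa,0)\det\Xi(0)\,d\phi,$$
$$da^-\wedge du_0=\pm A(-\kappa-1,0)\lim_{s\to\infty}s^n\det\Xi(s)\,d\phi .$$
By Lemma 4.3, $\rho$ is a constant multiple of $q(0)^\kappa$. The coefficients of $q$ are symmetric functions of the branch points in $D$. Hence $\rho$ is a holomorphic unit on all of $\mathcal P_M$, including where nodes collide.

Put $d^*\beta=\rho^{-1}*^{-1}d*(\rho\beta)$, with signs chosen as for the usual codifferential, and $\square=dd^*+d^*d$. By (4.2), for every $R$-form $\beta$ the form $da^+\wedge\square\beta$ is the differential of a sum
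$$da^+\wedge\beta_1+da^-\wedge\beta_2 .$$
This sum pulls back to zero on each divisor $\varepsilon_j=0$. The operator $\square$ has holomorphic coefficients. Its principal part is scalar and is given by the symmetrization of $\mathsf K^{-1}$, namely
$$\kappa\Big((\partial_{u(0)},\partial_{u(0)})-\sum_{|m|\le M}(\partial_{u_m},\partial_{u_{-m}})\Big).$$

If $\eta=\sum\eta_ms^m$, then
$$c_\eta=(\eta_0,u_0-u(0))+\sum_{m\ge1}(\eta_m,u_{-m}).$$
So the principal symbol vanishes on $dc_\eta$. For a function $h(v)$, its polarization on $(dc_\eta,dh)$ is a nonzero constant times $\partial_\eta h$, the derivative in the direction $\delta v=\eta$.

Write $\square(he^{c_\eta}\beta)=e^{c_\eta}\sum_{|\gamma|\le2}\partial_v^\gamma h\cdot\beta_\gamma$. By Stokes' formula, $\sum\partial_v^\gamma h\cdot Z[\beta_\gamma]$ is the divergence of a differential operator applied to $h$. As $h$ is arbitrary, $\sum(-\partial_v)^\gamma Z[\beta_\gamma]=0$. Separating degrees in $\eta$, we obtain an identity
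$$\partial_\eta Z_p[\beta]=\sum_il_i(\eta)\,Z_p[\beta_i']+\sum_{|\gamma|\le2}\partial_v^\gamma Z_{p-1}[\beta''_\gamma], \tag{4.3}$$
where the $l_i$ are linear and the forms $\beta_i',\beta_\gamma''$ are holomorphic.

We now use induction on $p$, starting from $Z_{-1}=0$. Suppose that the largest pole order of $Z_p[\beta]$ along $s_i=s_j$, taken over all $\beta$, is $e>0$. We have $\partial_\eta s_j=-\alpha_j(\eta(s_j))/\alpha_j(v'(s_j))$, so $\partial_\eta$ is transversal to this divisor for generic $\eta$. For a form attaining the order $e$, the left side of (4.3) has a pole of order $e+1$. The right side has a pole of order at most $e$, a contradiction. $\square$

*Proof of Proposition 4.1.* Regard $s^{1-\kappa}Q_l$ as a tangent vector $X_l(z,b)$ in the coordinates $(v,b)$. The determinant in (4.1) is then $da^+(X_1,\dots,X_n)$.

Truncate $\mathbf v$ and the $v$-components of the $X_l$ to degree $M$ in $s$. This does not change the split paths $\mathbf v(z,0)$. As $M\to\infty$, each term of (4.1) converges locally uniformly off the locus where nodes collide. By the maximum principle, it suffices to treat the truncated data.

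Extend the $X_l$ to $\mathcal P_M$ independently of $v$, and let $\beta$ be the contraction of $db\wedge dv$ with them. Put $g(b)=\mathbf v(z,b)-\mathbf v(z,0)$. Up to sign, (4.1) is the integral of $\theta=e^{\Lambda c}da^+\wedge\beta$ along the fibre of $v-g(b)$ over $\mathbf v(z,0)$. Fibre integration along $v-g$ is related to fibre integration along $v$ by
$$(v-g)_*\theta=\sum_\gamma\frac1{\gamma!}\,\partial^\gamma\,v_*(g^\gamma\theta).$$
To check this, replace $g$ by $\tau g$ and differentiate in $\tau$ using Stokes' formula.

Finally, write $c=c(z,0)+c_{\eta_z}+O(b^2)$ and expand the exponential of the last term. Since $g=O(b)$, each term of (4.1) is a finite sum of derivatives of functions $Z_p[\beta']$, evaluated at $(\mathbf v(z,0),\eta_z)$. The hypothesis on $c$ says that $(\eta_0(s_0),\alpha_j^\vee)\ne0$ for all $j$, where $\eta_0$ is $\eta_z$ at $z=0$. Lemma 4.4 completes the proof. $\square$

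### 4.4. Application to $\Psi$

We return to the notation of Section 3.

**Corollary 4.5.** *The functions $g_p$ have no poles along $s_i=\pm s_j$.*

*Proof.* Let $x^0$ be a generic point of such a divisor. For $s\neq0$, the map $(x,\mu)\mapsto x+s\mu$ is an isomorphism onto $\widetilde{\mathfrak h}$. So for generic $\mu$, the line $x^0+s\mu$ meets no intersection of hyperplanes of codimension three.

Its intersection points with the hyperplanes occur in pairs $\pm\sigma$, with $\sigma\ne0$. Choose one point from each pair and let $W'$ be the product of their stabilizers. This is a real group with $n$ reflections. By the symmetry $s\mapsto-s$, we may compute each $a_j$, up to a constant factor, near a chosen point.

Near each chosen point, the orbit space of $\widetilde W$ is a product of a smooth factor and the orbit space of the stabilizer. Translate small discs around the chosen points to a common disc $D$. We obtain a map from $B_x$ to the space $\mathcal P$ for $W'$.

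The functions $b$ are coordinates on $B_x$. Indeed, a tangent vector $\delta u$ with no polar part at the chosen points has none at their negatives, so it is constant and equals $\delta u(0)=0$. As in (3.3), the polar part $\alpha_j^\vee/(s-\sigma)$ changes $\langle\lambda,y\rangle$ by $2\langle\lambda,\alpha_j^\vee\rangle/\sigma\ne0$.

Proposition 4.1 now applies with $z=x-x^0$, $c=\langle\lambda,y\rangle$ and $Q_l=s^{-k-1}\partial u/\partial b_l$. $\square$

## 5. Quasi-invariance

In this section $k=-m$, where $m\in\mathbb Z_{\ge0}$. A function $\psi$ is *quasi-invariant* if, for every $H$, it is holomorphic at the generic points of $H$ and $\psi(x)-\psi(r_Hx)$ is divisible by $\alpha_H^{2m+1}$.

**Lemma 5.1.** *The series $\Psi$ is quasi-invariant.*

*Proof.* Let $x^0$ be a generic point of $H=\mathfrak h\cap\ker\alpha_1$. Use coordinates $(x_1,x')$, where $x_1=\alpha_1(x)$ and $x'$ is $r_H$-invariant. The space $B_x$ depends only on $(x_1^2,x')$. At $x^0$ the nodes $\pm s_1$ are at $0$, and the other nodes are distinct.

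Let $D_1$ be a small disc around $0$. The stabilizer of $x^0$ in $\widetilde W$ is generated by two commuting reflections. Hence, for $f$ near $F(\cdot,x^0)$, the function $\alpha_1(u+s\mu)^2$ is holomorphic in $D_1$ and equals $x_1^2$ at $0$. After rescaling $s$ by a unit depending on $f$, Weierstrass preparation gives
$$\alpha_1(u+s\mu)^2=h(s)^2(s^2-2\sigma s+x_1^2),\qquad h(0)=1 .$$
The split points $F(\cdot,x)$ and $F(\cdot,r_Hx)$ have $\sigma=-x_1$ and $\sigma=x_1$ respectively. Near them, these equations define the divisor $\varepsilon_1=0$.

At $F(\cdot,x^0)$ a tangent vector $\delta u$ has no pole at $0$, and $\delta u(0)=-\frac12\delta\sigma\,(\alpha_1^\vee+\iota\alpha_1^\vee)$. Its other poles are as in (3.3). It follows that $\sigma,\varepsilon_2,\dots,\varepsilon_n$ are coordinates on $B_x$, and that $\partial_\sigma\langle\lambda,y\rangle\ne0$.

Variations in $B_x$ fix the value $x_1^2$ at $s=0$. Therefore the integrand of $\delta a_1$ is
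$$s^m(s^2-2\sigma s+x_1^2)^{-1/2}\,ds$$
times a holomorphic function, and its contour can be moved to $\partial D_1$. The generating function of the Legendre polynomials $P_i$ then gives
$$da_1\wedge\dots\wedge da_n=\sum_{i\ge m}\gamma_i\,x_1^iP_i(\sigma/x_1)\;d\sigma\wedge d\varepsilon_2\wedge\dots\wedge d\varepsilon_n ,$$
where the $\gamma_i$ are holomorphic in $(\sigma,\varepsilon,x_1^2,x')$.

Integrate first over $\varepsilon_2,\dots,\varepsilon_n$. The result is an exponential times a formal series, each of whose terms again has the form $\sum_{i\ge m}\gamma_i\,x_1^iP_i(\sigma/x_1)$. Let $\Phi(\sigma)$ be its formal primitive, obtained by repeated integration by parts. The coefficients of $\Phi$ are holomorphic, and
$$\Psi(x)=-\Phi(-x_1),\qquad\Psi(r_Hx)=-\Phi(x_1).$$
Thus $\Psi$ is holomorphic at $x^0$. The difference of these two values is an integral over $[-x_1,x_1]$, which we expand in powers of $\sigma$. The integral
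$$\int_{-x_1}^{x_1}\sigma^l\,x_1^iP_i(\sigma/x_1)\,d\sigma$$
is zero for $l<i$ and is a multiple of $x_1^{i+l+1}$ otherwise. Since $i\ge m$, the lemma follows. $\square$

The following two facts go back to [CV, BC]. We include short proofs.

**Lemma 5.2.** *(a) The operators $L_I$ preserve quasi-invariants.*

*(b) Let $\lambda$ be regular and let $G\ne0$ be a polynomial. If $Ge^{\langle\lambda,x\rangle}$ is quasi-invariant, then $\deg G\ge mn$.*

*Proof.* (a) At a generic point of $H$, the quasi-invariant germs form $\mathcal O^{r_H}\oplus\alpha_H^{2m+1}\mathcal O^{r_H}$. The first summand is preserved because the $T_\xi$ preserve holomorphic functions.

On functions transforming by $\det$, the operator $L_I$ agrees with $I(T')$, where $T'_\xi$ is obtained from $T_\xi$ by replacing each $r_H$ with $-r_H$. For $k=-m$, the operator $\Delta^{-2m}T'_\xi\Delta^{2m}$ is the Dunkl operator with parameter $m$. So $I(T')$ preserves $\Delta^{2m}\mathcal O$, and hence $L_I$ preserves the second summand.

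(b) Fix $H$ and write $G=\sum_iG_i(x')x_1^i$. Quasi-invariance imposes $m$ linear conditions, with constant coefficients, on the $G_i$. No nonzero polynomial $G(x_1)$ of degree less than $m$ satisfies them. Indeed, for $c\ne0$ the function $G(x_1)e^{cx_1}-G(-x_1)e^{-cx_1}$ is a nonzero solution of a constant coefficient equation of order $2m$, so it cannot vanish to order $2m$.

The conditions therefore express $G_0,\dots,G_{m-1}$ linearly in terms of the $G_i$ with $i\ge m$. Consequently the top homogeneous part of $G$ is divisible by $\alpha_H^m$. This holds for every $H$. $\square$

*Proof of Theorem 3.3.* The product $s_1\cdots s_n$ is a constant multiple of $\Delta$. By Corollary 4.5 and Lemma 5.1, the function $\Delta^mg_p$ has no poles in $x$. So it is a polynomial of degree $mn-p$, and it vanishes for $p>mn$. Thus $\Psi=Ge^{\langle\lambda,x\rangle}$ is an actual quasi-invariant function, with $\deg G=mn$.

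By Lemma 5.2(a), the function $(L_I-I(\lambda))\Psi$ is also quasi-invariant. It is $e^{\langle\lambda,x\rangle}$ times a polynomial of degree less than $mn$, so it is zero by Lemma 5.2(b).

This proves the theorem for $k\in\mathbb Z_{\le0}$. Each homogeneous term of $(s_1\cdots s_n)^k(L_I-I(\lambda))\Psi$ is polynomial in $k$, so the theorem holds for all $k$. $\square$

## 6. Geometric origin

### 6.1. Dunkl connections

**Theorem 6.1.** *Suppose that $W$ is locally real or $W=G_{31}$, and let $k\in\mathbb Q$. For every representation of $W$, the monodromy of (1.1) is of geometric origin.*

*Proof.* By Theorem 3.1 and (G2), the monodromy of $\nabla_{k,\lambda}$ is of geometric origin for very general $\lambda$. Dilation of $\mathfrak h$ shows that $\nabla_{k,z\lambda}$ has the same monodromy for all $z\ne0$. Let $z\to0$ and apply (G3). The limit $\nabla_{k,0}$ is (1.1) for the regular representation, which contains every irreducible one. $\square$

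**Corollary 6.2.** *For such $W$, every simple module over the equal parameter Hecke algebra at a root of unity defines a geometric local system on $\mathfrak h_{\rm reg}/W$.*

*Proof.* Every simple module is a composition factor of the monodromy of (1.1) for some representation of $W$ [GGOR, Et]. A local system on $\mathfrak h_{\rm reg}/W$ is a summand of the direct image of its pull-back to $\mathfrak h_{\rm reg}$. $\square$

### 6.2. Krammer connections

Fix a $W$-orbit $\mathcal C$ of hyperplanes, and consider the space with basis $v_{H'}$, $H'\in\mathcal C$. Let $N(H,H')$ be the number of reflections taking $H'$ to $H$. For every reflecting hyperplane $H$ put
$$R_Hv_{H'}=k\,v_{r_HH'}-kN(H,H')\,v_H\quad(H'\ne H),\qquad R_Hv_H=\nu\,v_H\quad(H\in\mathcal C).$$
Marin [Ma] introduced the flat connection
$$d-\sum_HR_H\,d\log\alpha_H. \tag{6.1}$$
In types $ADE$ its monodromy is the generalized Krammer representation of [CW, Di]. For $W=S_r$ and $\nu=k(1-t)$, it is the KZ connection of the Deligne category of $O_t$ attached to the partition $(r-2)$.

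**Theorem 6.3.** *Let $W$ be as in Theorem 6.1 and let $k,\nu\in\mathbb Q$. The monodromy of (6.1) is of geometric origin.*

*Proof.* Put $C=\sum_H(1-r_H)$ and let $\theta\in\mathbb Q$. Let $F$ be flat for $\nabla_{k,\lambda}$. Modulo exact forms in $z$, the Mellin transforms $G(\theta)=\int z^{\theta-1}F(zx)\,dz$ satisfy
$$\hat\lambda\,G(\theta+1)=(kC-\theta)\,G(\theta).$$
Consequently $G=G(\theta)$ satisfies
$$dG=\Big(d\log\hat\lambda\cdot(kC-\theta)-k\sum_H(1-r_H)\,d\log\alpha_H\Big)G. \tag{6.2}$$
The recursion shows that the monodromy character of (6.2) is periodic in $\theta$, first for generic $\theta$ and then by continuity for all $\theta$. So we may take $\theta\ll0$. The recursion then also shows that the components of $G(\theta)$ form a basis of the Mellin transform of $\mathcal M=\mathcal D/J_\lambda$.

For very general $\lambda$, the module $\mathcal M$ is a quotient of a subconnection $\mathcal G'\subset\mathcal G$. Pull these connections back under $(z,x)\mapsto zx$ and twist by $z^\theta$. Take de Rham cohomology in $z$, over an open set on which they are nonsingular. The Mellin transform embeds in $H^1(\mathcal M)$, which is a quotient of $H^1(\mathcal G')$. We have the exact sequence
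$$H^0(\mathcal G/\mathcal G')\to H^1(\mathcal G')\to H^1(\mathcal G).$$
The first term embeds in $\mathcal G/\mathcal G'$ by setting $z=1$. The last term is again a Gauss–Manin connection as in (G1), with rational exponents. Hence the composition factors of the monodromy of (6.2) occur in that of the dual of $\mathcal G\oplus H^1(\mathcal G)$.

This connection is defined in a family over $(x,\lambda)$. Choose $H_0\in\mathcal C$, and let $\lambda$ tend to $\alpha_{H_0}$ along a very general line. By (G2) for nearby cycles, together with (G3), the monodromy of (6.2) at $\lambda=\alpha_{H_0}$ is of geometric origin.

At this value of $\lambda$, the vectors $G$ for which $G_w$ depends only on $wH_0$ form a subconnection. Its residue along $H$ is $R_H-k$, with
$$\nu=k(n-n_0+1)-\theta,$$
where $n_0$ is the number of reflections preserving $H_0$. It differs from (6.1) by the rank one local system of $\Delta^{-k}$, which has finite order. $\square$

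**Problem 6.4.** Extend Theorem 6.1 to $F_4$ with unequal parameters and to $G_{25},G_{26},G_{32}$. These are the only remaining exceptional groups of rank at least three.

## References

[BC] Yu. Berest, O. Chalykh, Quasi-invariants of complex reflection groups, *Compos. Math.* 147 (2011).

[CM] K. Cho, K. Matsumoto, Intersection theory for twisted cohomologies and twisted Riemann's period relations I, *Nagoya Math. J.* 139 (1995).

[CV] O. Chalykh, A. Veselov, Commutative rings of partial differential operators and Lie algebras, *Comm. Math. Phys.* 126 (1990).

[CW] A. Cohen, D. Wales, Linearity of Artin groups of finite type, *Israel J. Math.* 131 (2002).

[Di] F. Digne, On the linearity of Artin braid groups, *J. Algebra* 268 (2003).

[DL] H. De Bie, P. Lian, The Dunkl kernel and intertwining operator for dihedral groups, arXiv:2002.09065.

[Do] R. Donagi, Spectral covers, *MSRI Publ.* 28 (1995).

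[DO] C. Dunkl, E. Opdam, Dunkl operators for complex reflection groups, *Proc. London Math. Soc.* 86 (2003).

[EMVZ] P. Etingof, I. Motorin, A. Varchenko, I. Zhu, Knizhnik–Zamolodchikov equations in Deligne categories, arXiv:2504.02266.

[Et] P. Etingof, Proof of the Broué–Malle–Rouquier conjecture in characteristic zero (after I. Losev and I. Marin–G. Pfeiffer), *Arnold Math. J.* 3 (2017).

[EV1] P. Etingof, A. Varchenko, Periodic and quasi-motivic pencils of flat connections, arXiv:2401.00636.

[EV2] P. Etingof, A. Varchenko, $p$-curvature of periodic pencils of flat connections, arXiv:2401.05652.

[Fa] J. Færgeman, Motivic realization of rigid $G$-local systems on curves and tamely ramified geometric Langlands, arXiv:2405.18268.

[FMTV] G. Felder, Y. Markov, V. Tarasov, A. Varchenko, Differential equations compatible with KZ equations, *Math. Phys. Anal. Geom.* 3 (2000).

[GGOR] V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, On the category $\mathcal O$ for rational Cherednik algebras, *Invent. Math.* 154 (2003).

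[Gi] A. Givental, Twisted Picard–Lefschetz formulas, *Funct. Anal. Appl.* 22 (1988).

[Hi] M. Hien, Periods for flat algebraic connections, *Invent. Math.* 178 (2009).

[HR] M. Hien, C. Roucairol, Integral representations for solutions of exponential Gauß–Manin systems, arXiv:0704.1739.

[Ka] N. Katz, *Rigid Local Systems*, Princeton University Press, 1996.

[Ma] I. Marin, Krammer representations for complex braid groups, *J. Algebra* 371 (2012).

[OO] A. Okounkov, G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, *Math. Res. Lett.* 4 (1997).

[Op] E. Opdam, Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group, *Compos. Math.* 85 (1993).

[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[Sa] C. Sabbah, On the comparison theorem for elementary irregular $\mathcal D$-modules, *Nagoya Math. J.* 141 (1996).

[Si] C. Simpson, Higgs bundles and local systems, *Publ. Math. IHÉS* 75 (1992).

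[Sk] E. Sklyanin, Separation of variables: new trends, *Progr. Theoret. Phys. Suppl.* 118 (1995).

[Sp] T. Springer, Regular elements of finite reflection groups, *Invent. Math.* 25 (1974).

[St] J. Steenbrink, Limits of Hodge structures, *Invent. Math.* 31 (1976).

[SV] V. Schechtman, A. Varchenko, Arrangements of hyperplanes and Lie algebra homology, *Invent. Math.* 106 (1991).

[Va] A. Varchenko, The Euler beta-function, the Vandermonde determinant, the Legendre equation, and critical values of linear functions on a configuration of hyperplanes I, *Math. USSR Izv.* 35 (1990).
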